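\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,array,longtable}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\MO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cHom}{\mathcal{H}om}
\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\Pic}{Pic}

\title[Primitive Fano threefolds]
{A short proof of the classification of primitive Fano threefolds
in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Asai and Tanaka which lists the
primitive Fano threefolds of Picard number at least two in positive
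characteristic. The proof combines the Mori--Koll\'ar description of
extremal contractions with the Riemann--Roch theorem, and it is the same
in all characteristics.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Fano threefold is called \emph{primitive} if it is not the blowup of a
Fano threefold along a smooth curve. The primitive Fano threefolds with
Picard number $\rho\geq 2$ were determined by Mori and Mukai in
characteristic zero \cite{MM81}, \cite{MM83}, and by Asai and Tanaka in
positive characteristic \cite[Theorem 1.1]{AT}. The purpose of this
article is to give a simpler proof of that result, which we now state.

\begin{thm}[Theorems \ref{t-CE1}, \ref{t-CE2}, \ref{t-CD}, \ref{t-CC},
\ref{t-CCC}]\label{t-main}
Over an algebraically closed field of any characteristic, every primitive
Fano threefold $X$ with $\rho(X)\geq 2$ appears, up to isomorphism, in the
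table below.
{\rm
\begin{longtable}{cccp{9.8cm}}
No. & $\rho(X)$ & $(-K_X)^3$ & $X$ \\ \hline
2-2 & 2 & 6 & split double cover of $\P^2\times\P^1$,
 $\mathcal L\simeq\MO(2,1)$\\ \hline
2-6 & 2 & 12 & smooth divisor of bidegree $(2,2)$ in $\P^2\times\P^2$\\ \hline
2-6 & 2 & 12 & split double cover of $W$,
 $\mathcal L^{\otimes2}\simeq\omega_W^{-1}$\\ \hline
2-8 & 2 & 14 & split double cover of $V_7$,
 $\mathcal L^{\otimes2}\simeq\omega_{V_7}^{-1}$\\ \hline
2-18 & 2 & 24 & split double cover of $\P^2\times\P^1$,
 $\mathcal L\simeq\MO(1,1)$\\ \hline
2-24 & 2 & 30 & smooth divisor of bidegree $(1,2)$ in $\P^2\times\P^2$\\ \hline
2-32 & 2 & 48 & $W$\\ \hline
2-34 & 2 & 54 & $\P^2\times\P^1$\\ \hline
2-35 & 2 & 56 & $V_7=\P_{\P^2}(\MO\oplus\MO(1))$\\ \hline
2-36 & 2 & 62 & $\P_{\P^2}(\MO\oplus\MO(2))$\\ \hline
3-1 & 3 & 12 & split double cover of $\P^1\times\P^1\times\P^1$,
 $\mathcal L\simeq\MO(1,1,1)$\\ \hline
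3-2 & 3 & 14 & smooth member of $|\MO_P(2)\otimes q^*\MO(2,3)|$, where
 $q\colon P=\P(\MO\oplus\MO(-1,-1)^{\oplus2})\to\P^1\times\P^1$\\ \hline
3-27 & 3 & 48 & $\P^1\times\P^1\times\P^1$\\ \hline
3-31 & 3 & 52 & $\P_{\P^1\times\P^1}(\MO\oplus\MO(1,1))$
\end{longtable}}
\noindent
The entries are to be read as follows.
\begin{enumerate}
\item A double cover is a finite surjective morphism
$\varphi\colon X\to Y$ of degree two, possibly inseparable. It is split
if $\MO_Y$ is a direct summand of $\varphi_*\MO_X$ via the natural map.
We write $\mathcal L:=(\varphi_*\MO_X/\MO_Y)^{-1}$.
\item $W:=\{x_0y_0+x_1y_1+x_2y_2=0\}\subset\P^2\times\P^2$.
\end{enumerate}
\end{thm}

The proof in \cite{AT} follows the method of Mori and Mukai, for which see
also \cite[Chapter 7]{IP99} and \cite{Pro25}. The case $\rho=2$ in
positive characteristic was studied earlier by Saito \cite{Sai03}.

We also start from the classification of extremal contractions
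(Theorem \ref{t-MK}). Apart from it, we use only textbook results. Our
main tool is the linear term of the Riemann--Roch formula,
\[
\tau(M):=\tfrac16\,(K_X^2+c_2(X))\cdot M.
\]
The argument is simplified in three places.

(I) \emph{The canonical divisor}.
For $\rho=2$, the central step of the classical proof shows that the two
contractions provide a $\Z$-basis of $\Pic X$. This is done by tabulating
Chern numbers for all types of rays and examining each pair of lengths
\cite[Subsection 5.1]{AT}. We omit this step. We write $-K_X$ with
rational coefficients, and determine them from one equation. If $X$ has a
birational extremal contraction, the equation says that the cube of a
certain rational number is an integer (Proposition \ref{p-cube}).
Otherwise it is a quadratic equation obtained by applying $\tau$. We need
neither the lengths of rays nor the subtypes $C_1,C_2,D_1,D_2,D_3$.

(II) \emph{Conic bundles}.
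In \cite{AT}, the base $S$ of a conic bundle $f\colon X\to S$ is shown to
be rational by means of the classification of Fano threefolds with wild
conic bundles \cite{MS03}, a positivity theorem of Ejiri \cite{Eji19}, and
rational chain connectedness. We use instead the formula
$\tau(f^*N)=-K_S\cdot N$ to see that $K_S$ is not nef. This formula holds
even if all fibres are double lines, so characteristic two needs no
separate treatment. Discriminants and Brauer groups do not appear.

(III) \emph{Vanishing and del Pezzo fibrations}.
We do not use the vanishing of $H^i(X,\MO_X)$ for $i>0$ \cite{SB97},
\cite{Kaw21}, nor results on the singularities of fibres of del Pezzo
fibrations such as those of \cite{FS20}. They are replaced by the easy
inequalities $\chi(\MO_X)\geq1$ and, for a fibre $F$, $\chi(\MO_F)\leq1$.

Several ingredients are not new, although we include their proofs. The idea
of exploiting $-K_X\cdot c_2(X)$ is due to Mori and Mukai, and so is
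Lemma \ref{l-exc} (cf.\ \cite[Lemma 4.7]{AT}). Lemma \ref{l-has-C}
combines their argument that exceptional divisors are disjoint
(cf.\ \cite[Lemma 4.13]{AT}) with the choice of a ray positive on a given
divisor, as in \cite{BCW02} and \cite{Tsu06}. A divisibility argument
related to Proposition \ref{p-cube} is used for $\rho=3$ in
\cite[Subsection 6.2]{AT}. Once the numerical invariants are known, we
identify $X$ by the methods of \cite{MM83} and \cite{AT}, with shortcuts
for Nos.\ 2-8 and 3-2.

\begin{rem}
The article \cite{AT} also lists the imprimitive Fano threefolds with
$\rho=2$. These are not treated here. The existence of the varieties in
the table is not part of Theorem \ref{t-main}; for this question in
positive characteristic, see \cite{Tan26}.
\end{rem}

\section{Preliminaries}

\subsection{Notation}

\begin{enumerate}
\item The ground field $k$ is algebraically closed, of arbitrary
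characteristic. Varieties and curves are integral. A \emph{Fano threefold}
is a smooth projective threefold $X$ with $-K_X$ ample.
\item We identify Cartier divisors with their line bundles. Linear and
numerical equivalence are denoted by $\sim$ and $\equiv$. A \emph{divisor}
has integer coefficients, as opposed to a $\Q$-divisor.
\item $\P(\mathcal E)$ parametrises rank one quotients of $\mathcal E$, as
in \cite{Har77}.
\item A \emph{conic} is any subscheme of $\P^2$ defined by a nonzero
quadratic form. A \emph{quadric} is an integral surface of degree two in
$\P^3$. It is isomorphic either to $\P^1\times\P^1$ or to the cone
$\P(1,1,2)$, whose Picard group is freely generated by the hyperplane
class.
\end{enumerate}

\subsection{Finite morphisms of degree one and two}

The next two lemmas are well known. Both come from the duality
$\varphi_*\omega_X\simeq\cHom(\varphi_*\MO_X,\omega_Y)$ for a finite
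surjective morphism $\varphi\colon X\to Y$ of projective varieties
\cite[Ch.~III, Exercises 6.10 and 7.2]{Har77}.

\begin{lem}\label{l-deg1}
Let $\varphi\colon X\to Y$ be a finite birational morphism of projective
varieties, with $X$ smooth and $Y$ Gorenstein. If
$K_X\equiv\varphi^*K_Y$, then $\varphi$ is an isomorphism.
\end{lem}

\begin{proof}
By duality, the conductor ideal in $\MO_X$ is isomorphic to
$\omega_X\otimes\varphi^*\omega_Y^{-1}$. It is therefore the ideal of an
effective divisor which is numerically trivial, and hence zero. So the
conductor contains $1$, that is, $\varphi_*\MO_X=\MO_Y$.
\end{proof}

\begin{lem}\label{l-deg2}
Let $\varphi\colon X\to Y$ be a double cover of smooth projective
varieties, where numerical and linear equivalence of divisors coincide on
$Y$. Suppose that a divisor $M$ on $Y$ satisfies $-K_X\equiv\varphi^*M$
and $H^1(Y,-K_Y-M)=0$. Then $\varphi$ is split and
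$\mathcal L\simeq\MO_Y(-K_Y-M)$.
\end{lem}

\begin{proof}
Since $\varphi$ is flat, $\varphi_*\MO_X$ has local bases of the form
$1,z$, and $\mathcal L$ is invertible. Let
$\lambda\colon\varphi_*\MO_X\to\mathcal L^{-1}$ be the quotient map. In
such a basis the pairing $(x,y)\mapsto\lambda(xy)$ has matrix
$\left(\begin{smallmatrix}0&1\\1&*\end{smallmatrix}\right)$, so it is
perfect. Thus $\varphi_*\MO_X\simeq\cHom(\varphi_*\MO_X,\mathcal L^{-1})$
as $\varphi_*\MO_X$-modules, and duality gives
$\omega_X\simeq\varphi^*(\omega_Y\otimes\mathcal L)$. It follows that
$\mathcal L\equiv-K_Y-M$, and so $\mathcal L\sim-K_Y-M$. The obstruction
to splitting lies in $H^1(Y,\mathcal L)=0$.
\end{proof}

We shall apply Lemma \ref{l-deg2} only when $Y$ is a $\P^1$-bundle over
$\P^2$ or $\P^1\times\P^1$. On such a variety the two equivalences do
coincide.

\section{Extremal rays and the Riemann--Roch theorem}

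From now on, $X$ is a Fano threefold with $\rho(X)\geq2$, and
\[
A:=-K_X.
\]

\subsection{Types of extremal rays}

We quote the cone theorem \cite[Theorem 1.2]{Mor82} and the classification
of extremal contractions. The latter is due to Mori in characteristic zero
and to Koll\'ar in general \cite[Theorem 1.1]{Kol91}.

\begin{thm}\label{t-MK}
The cone of curves $\NE(X)$ is generated by finitely many rational curves.
For each extremal ray $R$ there is a morphism $f\colon X\to Y$ to a normal
projective variety, with $f_*\MO_X=\MO_Y$, which contracts exactly the
curves whose classes lie in $R$. It has one of three types.
\begin{enumerate}
\item[$(C)$] $Y$ is a smooth surface, $f$ is flat, and every fibre is
isomorphic to a conic.
\item[$(D)$] $Y$ is a smooth curve.
\item[$(E)$] $f$ is birational and its exceptional locus is a prime
divisor $D$. Either $Y$ is smooth and $f$ is the blowup of a smooth curve,
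or $(D,\MO_D(-D))$ is isomorphic to $(\P^2,\MO(1))$, to $(\P^2,\MO(2))$,
or to a quadric with its hyperplane bundle.
\end{enumerate}
\end{thm}

In particular, a morphism from $X$ to a projective variety which contracts
all rational curves is constant. Hence every smooth projective curve
dominated by $X$ is $\P^1$, and the Albanese variety of $X$ is a point.

\subsection{Conic bundles}

\begin{lem}\label{l-conic}
Let $f\colon X\to S$ be a contraction of type $C$, and let $\zeta$ be the
class of a fibre. Let $M$ be a divisor on $X$ and $N$ a divisor on $S$.
\begin{enumerate}
\item We have $A\cdot\zeta=2$, and hence $A\cdot(f^*N)^2=2N^2$.
\item We have $R^if_*\MO_X=0$ for $i>0$, and hence
$H^j(X,f^*N)\simeq H^j(S,N)$ for all $j$.
\item If $M\cdot\zeta=0$, then $M$ is linearly equivalent to a pullback
from $S$. In particular, $\rho(X)=\rho(S)+1$.
\item If $M\cdot\zeta=e\in\{1,2\}$, then $f_*\MO_X(M)$ is locally free of
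rank $e+1$, and $M$ defines a closed immersion
$X\hookrightarrow\P(f_*\MO_X(M))$ over $S$.
\end{enumerate}
\end{lem}

\begin{proof}
A fibre $Z\subset\P^2$ has trivial normal bundle in $X$, so
$A|_Z\simeq\omega_Z^{-1}\simeq\MO_Z(1)$. Moreover $h^0(\MO_Z)=1$ and
$h^1(\MO_Z)=0$. This gives (1) and (2).

As $h^1(\MO_Z)=0$, a line bundle on $Z$ is determined by its degrees on
the irreducible components. The classes of these components are positive
multiples of $\zeta$. So $M|_Z$ is trivial if $M\cdot\zeta=0$, and
$M|_Z\simeq\MO_Z(1)$ if $M\cdot\zeta=2$. If $M\cdot\zeta=1$, then $Z$ must
be integral, and $(Z,M|_Z)\simeq(\P^1,\MO(1))$. In all three cases
$H^1(Z,M|_Z)=0$. Now (3) and (4) follow from cohomology and base change.
\end{proof}

\begin{lem}\label{l-base}
Let $f\colon X\to S$ be a contraction of type $C$. Suppose that $K_S$ is
not nef and that every curve on $S$ is nef. Then $S$ is $\P^2$ or
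$\P^1\times\P^1$, and $\chi(\MO_X)=1$.
\end{lem}

\begin{proof}
A smooth projective surface whose canonical divisor is not nef contains a
$(-1)$-curve, or is $\P^2$, or is a $\P^1$-bundle over a smooth curve
\cite[Theorem 2.1]{Mor82}. The first case is excluded. In the last case
the curve is dominated by $X$, so $S$ is a Hirzebruch surface. Having no
negative curve, it is $\P^1\times\P^1$. Finally,
$\chi(\MO_X)=\chi(\MO_S)=1$ by Lemma \ref{l-conic}(2).
\end{proof}

\subsection{The linear form $\tau$}

For a $\Q$-divisor $M$ on $X$, put $\tau(M):=\frac16(A^2+c_2(X))\cdot M$.
This is a linear function of the numerical class of $M$. The Riemann--Roch
theorem states that $A\cdot c_2(X)=24\chi(\MO_X)$ and that every divisor
$M$ satisfies
\begin{equation}\label{e-RR}
\chi(X,M)=\chi(\MO_X)+\tfrac12\tau(M)+\tfrac14A\cdot M^2+\tfrac16M^3.
\end{equation}

\begin{lem}\label{l-chi}
We have $\chi(\MO_X)\geq1$.
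\end{lem}

\begin{proof}
The reduced identity component of the Picard scheme of $X$ is dual to the
Albanese variety, so the Picard scheme has dimension zero. Deformations of
a line bundle have tangent space $H^1(\MO_X)$ and obstructions in
$H^2(\MO_X)$, so this dimension is at least $h^1(\MO_X)-h^2(\MO_X)$
\cite[\S6 and \S11]{Har10}. Thus $h^1(\MO_X)\leq h^2(\MO_X)$. Also
$h^3(\MO_X)=h^0(X,K_X)=0$.
\end{proof}

\begin{prop}\label{p-tau}
The form $\tau$ has the following properties.
\begin{enumerate}
\item $\tau(A)=\frac16A^3+4\chi(\MO_X)>0$. Moreover, $A^3$ is even.
\item If $f\colon X\to S$ is of type $C$, then $\tau(f^*N)=-K_S\cdot N$
for every $\Q$-divisor $N$ on $S$.
\item If $G$ is an effective divisor, then
$\tau(G)=2\chi(\MO_G)+\frac12A\cdot G^2-\frac13G^3$.
\item If $F$ is a fibre of a contraction of type $D$, then
$\tau(F)=2\chi(\MO_F)\leq2$.
\end{enumerate}
\end{prop}

\begin{proof}
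(1) The formula restates $A\cdot c_2(X)=24\chi(\MO_X)$, and positivity
follows from Lemma \ref{l-chi}. Then \eqref{e-RR} gives
$\chi(X,A)=\frac12A^3+3\chi(\MO_X)$, so $A^3$ is even.

(2) We may assume that $N$ is a divisor. By Lemma \ref{l-conic}(2), the
polynomials $\chi(X,nf^*N)$ and $\chi(S,nN)$ in $n$ are equal. Their
linear coefficients are $\frac12\tau(f^*N)$ and $-\frac12K_S\cdot N$.

(3) Apply \eqref{e-RR} to $\chi(\MO_G)=\chi(\MO_X)-\chi(X,-G)$.

(4) The equality follows from (3), since $F^2\equiv0$. By flatness we may
compute $\chi(\MO_F)$ on the generic fibre. This is a regular projective
surface over the function field of the base, with $h^0(\MO)=1$ and
$\omega^{-1}$ ample. Hence $h^2(\MO)=h^0(\omega)=0$, and
$\chi(\MO_F)\leq1$.
\end{proof}

\section{Primitive Fano threefolds with a ray of type $E$}\label{s-E}

In this section, $X$ is primitive and $D$ is the exceptional divisor of a
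contraction of type $E$.

\subsection{Construction of a conic bundle}

\begin{lem}\label{l-exc}
The surface $D$ is a plane or a quadric. Let $h$ be its hyperplane class.
Then $A|_D\sim ah$ and $-D|_D\sim bh$, where $(a,b)$ is $(2,1)$ or $(1,2)$
for a plane, and $(1,1)$ for a quadric. In particular, $-D|_D$ is ample,
and every effective Cartier divisor on $D$ is nef.
\end{lem}

\begin{proof}
By Theorem \ref{t-MK} and adjunction, we need only consider the blowup
$\sigma\colon X\to Y$ of a smooth curve $B$ in a smooth threefold. Here
$\sigma^*(-K_Y)\sim A+D$, so $-K_Y$ is positive on every curve other than
$B$. The cone $\NE(Y)=\sigma_*\NE(X)$ is generated by finitely many
curves, and $-K_Y$ is not ample because $X$ is primitive. Kleiman's
criterion therefore gives $\delta:=-K_Y\cdot B\leq0$.

Let $\ell$ be a fibre of the ruled surface $D\to B$. We have
$A\cdot\ell=1$ and $(A+D)|_D\equiv\delta\ell$, so
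$K_D\equiv\delta\ell-2A|_D$. The equality $K_D^2=8(1-g(B))$ now reads
\[
(A|_D)^2=2-2g(B)+\delta.
\]
The left side is positive, so $B\simeq\P^1$. Write
$D=\P(\MO(u)\oplus\MO(v))$ with tautological class $A|_D$. Ampleness gives
$u,v\geq1$, while $u+v=(A|_D)^2=2+\delta\leq2$. Hence $u=v=1$ and
$\delta=0$. Thus $D\simeq\P^1\times\P^1$ and $-D|_D\sim A|_D\sim\MO(1,1)$.
\end{proof}

\begin{lem}\label{l-has-C}
There is a contraction $f\colon X\to S$ of type $C$ whose restriction to
$D$ is finite and surjective.
\end{lem}

\begin{proof}
Some curve has positive intersection with $D$, so some extremal ray $R$
satisfies $D\cdot R>0$. Let $f$ be its contraction. Since $-D|_D$ is
ample, no curve on $D$ has its class in $R$. So $f|_D$ is finite, and $f$
is of type $C$ or $E$.

Suppose that $f$ is of type $E$, with exceptional divisor $D'$. The curves
contracted by $f$ lie in $D'$, and they meet $D$ without being contained
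in it. Hence $D|_{D'}$ is a nonzero effective Cartier divisor on $D'$. By
Lemma \ref{l-exc} applied to $D'$, it is nef. But $D\cdot\Gamma<0$ for a
curve $\Gamma\subset D\cap D'$, which is a contradiction.
\end{proof}

\begin{nota}\label{n-E}
Fix $f\colon X\to S$ as in Lemma \ref{l-has-C}, with fibre class $\zeta$.
Put $\pi:=f|_D\colon D\to S$ and $e:=\deg\pi=D\cdot\zeta$. Since
$R^1f_*\MO_X=0$, pushing forward the sequence
$0\to\MO_X\to\MO_X(D)\to\MO_D(D)\to0$ gives an exact sequence
\begin{equation}\label{e-push}
0\to\MO_S\to f_*\MO_X(D)\to\pi_*\MO_D(-bh)\to0.
\end{equation}
\end{nota}

\begin{prop}\label{p-cube}
Either $e=1$, or $e=2$ and $D$ is a quadric. If $e=1$, then $A^3=56$, $62$,
$52$ for $(a,b)=(2,1)$, $(1,2)$, $(1,1)$ respectively. If $e=2$, then
$A^3=14$.
\end{prop}

\begin{proof}
Put $t:=2/e\leq2$. Then $(A-tD)\cdot\zeta=0$, so $A-tD$ is numerically the
pullback of a $\Q$-divisor on the surface $S$. Hence $(A-tD)^3=0$, that
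is,
\[
A^3=3tA^2\cdot D-3t^2A\cdot D^2+t^3D^3=(3a^2t+3abt^2+b^2t^3)\,h^2.
\]
In the three cases of Lemma \ref{l-exc}, this becomes
\[
\begin{array}{ll}
(t+2)^3=A^3+8 &\quad\text{if }(a,b)=(2,1),\\[2pt]
(2t+1)^3=2A^3+1 &\quad\text{if }(a,b)=(1,2),\\[2pt]
(t+1)^3=\frac12A^3+1 &\quad\text{if }(a,b)=(1,1).
\end{array}
\]
Now $A^3$ is even, and a rational number whose cube is an integer is
itself an integer. In the first case $t+2$ is an even integer, so $t=2$.
In the second case $2t+1$ is an integer congruent to $1$ modulo $4$, so
$t=2$. In the third case $t$ is an integer, so $t\in\{1,2\}$. Substituting
these values of $t$ gives $A^3$.
\end{proof}

\subsection{Case $C-E$ with $e=1$}

\begin{thm}\label{t-CE1}
If $e=1$, then $X$ is as in No.\ 2-35, 2-36, or 3-31.
\end{thm}

\begin{proof}
The morphism $\pi$ is finite and birational and $S$ is smooth, so we may
identify $D$ with $S$. Thus $(S,bh)$ is $(\P^2,\MO(1))$, $(\P^2,\MO(2))$,
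or $(\P^1\times\P^1,\MO(1,1))$. As $H^1(S,bh)=0$, the sequence
\eqref{e-push} splits. By Lemma \ref{l-conic}(4),
\[
X\simeq\P(\MO_S\oplus\MO_S(-bh))\simeq\P(\MO_S\oplus\MO_S(bh)).\qedhere
\]
\end{proof}

\subsection{Case $C-E$ with $e=2$}

\begin{thm}\label{t-CE2}
If $e=2$, then $X$ is as in No.\ 2-8 or 3-2.
\end{thm}

\begin{proof}
By Lemma \ref{l-conic}(3), there is a divisor $N$ on $S$ with
\[
A\sim D+f^*N.
\]
Restricting to the quadric $D$, we find $\pi^*N\sim2h$. So $N$ is ample
and $N^2=4$. Proposition \ref{p-tau} gives $\tau(D)=2-1-\frac23=\frac13$
and
\[
-K_S\cdot N=\tau(A)-\tau(D)=\tfrac{14}{6}+4\chi(\MO_X)-\tfrac13>0.
\]
Hence $K_S$ is not nef. Every curve on $S$ is nef, because its pullback to
$D$ is nef. By Lemma \ref{l-base}, there are two cases.

\medskip

(1) \emph{The case $S=\P^2$}.
Here $N\sim\MO(2)$. For $H:=f^*\MO(1)$ we get $H|_D\sim h$, so $(D+H)|_D$
is trivial. Since $H^1(X,H)=0$ by Lemma \ref{l-conic}(2), some section of
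$\MO_X(D+H)$ vanishes nowhere on $D$. Together with the section defining
$D$, it gives a surjection $\MO_X\oplus\MO_X(-H)\to\MO_X(D)$. We obtain a
morphism over $\P^2$,
\[
\varphi\colon X\to\P_{\P^2}(\MO\oplus\MO(-1))\simeq V_7,
\]
under which the tautological class $\xi$ pulls back to $D$. As $D$ is
ample of degree two on each fibre of $f$, the morphism $\varphi$ is a
double cover.

Let $\eta$ be the pullback of a line to $V_7$, and put $M:=\xi+2\eta$.
Then $-K_{V_7}\sim2M$ and $A\sim\varphi^*M$. Moreover
$H^1(V_7,M)=H^1(\P^2,\MO(2)\oplus\MO(1))=0$. By Lemma \ref{l-deg2}, the
cover is split with $\mathcal L\simeq\MO(M)$. This is No.\ 2-8.

\medskip

(2) \emph{The case $S=\P^1\times\P^1$}.
Since $\rho(D)\geq\rho(S)=2$, we have $D\simeq\P^1\times\P^1$. Any
morphism $D\to\P^1$ factors through a projection, because the pullback of
a point has square zero. After ordering the factors suitably, we may
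therefore write $\pi=\pi_1\times\pi_2$, where $\pi_i\colon\P^1\to\P^1$ has
degree $i$. It follows that $N\sim\MO(2,1)$.

The bundle $(\pi_i)_*\MO(-1)$ on $\P^1$ has rank $i$ and no cohomology, so
it is $\MO(-1)^{\oplus i}$. Hence
$\pi_*\MO_D(-h)\simeq\MO(-1,-1)^{\oplus2}$. As $H^1(S,\MO(1,1))=0$, the
sequence \eqref{e-push} splits. By Lemma \ref{l-conic}(4), $X$ is a
divisor in the bundle
\[
q\colon P=\P(\MO\oplus\MO(-1,-1)^{\oplus2})\to S,
\]
and the tautological class $\xi$ restricts to $D$. Since $D\cdot\zeta=2$,
we have $X\sim2\xi+q^*\MO(m,n)$ for some integers $m,n$. From
$K_P\sim-3\xi+q^*\MO(-4,-4)$ and adjunction we get
$A\sim D+f^*\MO(4-m,4-n)$. Thus $(m,n)=(2,3)$, and this is No.\ 3-2.
\end{proof}

\section{Fano threefolds without rays of type $E$}\label{s-fibre}

In Subsections \ref{ss-CD}--\ref{ss-CCC}, all extremal rays of $X$ are of
type $C$ or $D$. The curves belonging to any one ray then cover $X$, so
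every effective divisor on $X$ is nef. Consequently, if $f\colon X\to S$
is of type $C$, every curve on $S$ is nef. Thus \emph{Lemma \ref{l-base}
applies as soon as $K_S$ is not nef}.

\subsection{Case $C-D$}\label{ss-CD}

\begin{thm}\label{t-CD}
If $X$ has a ray of type $D$ and none of type $E$, then $X$ is as in
No.\ 2-2, 2-18, or 2-34.
\end{thm}

\begin{proof}
Let $g\colon X\to\P^1$ be a contraction of type $D$, and let $F$ be a
fibre. The contraction $f\colon X\to S$ of another ray is finite on $F$,
so it is of type $C$ and $f(F)=S$. All curves on $F$ are numerically
proportional in $X$, and hence $\rho(S)=1$. The morphism
$\varphi:=(f,g)\colon X\to S\times\P^1$ is finite of degree
$d:=F\cdot\zeta$, where $\zeta$ is a fibre of $f$.

By Lemma \ref{l-conic}(3), there is a $\Q$-divisor $N$ on $S$ with
\[
A\equiv f^*N+\tfrac2dF.
\]
Restriction to $F$ shows that $N$ is ample, and cubing gives $A^3=6N^2$.
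We apply $\tau$ to both sides and use Proposition \ref{p-tau}:
\begin{equation}\label{e-CD}
N^2+4\chi(\MO_X)=-K_S\cdot N+\tfrac4d\,\chi(\MO_F).
\end{equation}
Since $\chi(\MO_F)\leq1\leq\chi(\MO_X)$, we get $-K_S\cdot N\geq N^2>0$.
By Lemma \ref{l-base}, $S=\P^2$ and $\chi(\MO_X)=1$. With
$\alpha:=\deg N\in\Q$, the equation \eqref{e-CD} becomes
\[
\alpha^2-3\alpha+4=\tfrac4d\,\chi(\MO_F).
\]
The left side is at least $7/4$, so $\chi(\MO_F)=1$ and $d\leq2$.

If $d=1$, then $X\simeq\P^2\times\P^1$ and $A^3=54$. If $d=2$, then
$\alpha\in\{1,2\}$ and $A\equiv\varphi^*\MO(\alpha,1)$, so $A^3=6\alpha^2$
is $6$ or $24$. By Lemma \ref{l-deg2}, $\varphi$ is a split double cover
with $\mathcal L\simeq\MO(3-\alpha,1)$.
\end{proof}

\subsection{Case $C-C$}\label{ss-CC}

\begin{thm}\label{t-CC}
If $\rho(X)=2$ and both rays are of type $C$, then $X$ is as in one of the
rows No.\ 2-6, 2-24, or 2-32.
\end{thm}

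\begin{proof}
Let $f_i\colon X\to S_i$ $(i=1,2)$ be the two contractions, so that
$\rho(S_i)=1$. The pullbacks of ample divisors on $S_1$ and $S_2$ span the
two edges of the nef cone of $X$. Hence
\[
A\equiv f_1^*N_1+f_2^*N_2
\]
for ample $\Q$-divisors $N_i$. By $(f_i^*N_i)^3=0$ and Lemma
\ref{l-conic}(1),
\[
A^3=3A\cdot(f_1^*N_1)^2+3A\cdot(f_2^*N_2)^2=6(N_1^2+N_2^2).
\]
Applying $\tau$ to the expression for $A$ therefore gives
\begin{equation}\label{e-CC}
N_1\cdot(N_1+K_{S_1})+N_2\cdot(N_2+K_{S_2})=-4\chi(\MO_X)\leq-4.
\end{equation}
If $K_{S_i}$ is nef, the $i$-th summand is positive. Otherwise $S_i=\P^2$
by Lemma \ref{l-base}, and the summand is $\alpha_i^2-3\alpha_i\geq-9/4$,
where $\alpha_i:=\deg N_i$. So \eqref{e-CC} forces $S_1=S_2=\P^2$. Then
$\chi(\MO_X)=1$, and \eqref{e-CC} becomes
\[
(\alpha_1-1)(\alpha_1-2)+(\alpha_2-1)(\alpha_2-2)=0.
\]
Put $H_i:=f_i^*\MO(1)$, and consider the integers $d_1:=H_1\cdot H_2^2$
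and $d_2:=H_2\cdot H_1^2$. From $A\cdot H_2^2=A\cdot H_1^2=2$ we get
$\alpha_id_i=2$. Thus $\alpha_i$ does not lie strictly between $1$ and
$2$. Both summands above are then nonnegative, so both vanish. We conclude
that $\alpha_i\in\{1,2\}$ and $d_i=3-\alpha_i$.

The morphism $(f_1,f_2)\colon X\to\P^2\times\P^2$ is finite. Let $Y$ be
its image, and let $m$ be the degree of $\varphi\colon X\to Y$. By the
projection formula, the divisor $mY$ has bidegree $(d_1,d_2)$. In
particular, $m\leq2$. If $Y$ has bidegree $(1,1)$, its defining bilinear
form is nondegenerate, since otherwise $f_1$ would have a two-dimensional
fibre. In that case $Y\simeq W$.

Suppose that $m=1$. Adjunction gives
$\omega_Y\simeq\MO_Y(-\alpha_1,-\alpha_2)$, so $X\simeq Y$ by Lemma
\ref{l-deg1}. Up to order, the bidegree is $(2,2)$, $(1,2)$, or $(1,1)$.
Accordingly, $A^3=6(\alpha_1^2+\alpha_2^2)$ is $12$, $30$, or $48$.

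Suppose that $m=2$. Then $d_1=d_2=2$, so $Y\simeq W$,
$A\equiv\varphi^*\MO_W(1,1)$, and $A^3=12$. The sequence
$0\to\MO\to\MO(1,1)\to\MO_W(1,1)\to0$ on $\P^2\times\P^2$ shows that
$H^1(W,\MO_W(1,1))=0$. By Lemma \ref{l-deg2}, $\varphi$ is split with
$\mathcal L\simeq\MO_W(1,1)$, and hence
$\mathcal L^{\otimes2}\simeq\omega_W^{-1}$.
\end{proof}

\subsection{Case $C-C-C$}\label{ss-CCC}

In this subsection, $\rho(X)\geq3$ and all rays are of type $C$. If the
contraction of a ray $R$ is a morphism $f\colon X\to\P^1\times\P^1$, we
call $f^*\MO(1,0)$ and $f^*\MO(0,1)$ the \emph{rulings} of $R$. By
Proposition \ref{p-tau}(2), every ruling $F$ satisfies $\tau(F)=2$.

\begin{lem}\label{l-ruling}
Let $G$ be a nef divisor with $\tau(G)>0$, and let $f\colon X\to S$ be the
contraction of a ray $R$ with $G\cdot R=0$. Then $S\simeq\P^1\times\P^1$.
If moreover $\tau(G)=2$, then $G$ is a ruling of $R$.
\end{lem}

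\begin{proof}
We have $G\sim f^*N$ for a nef divisor $N$ with $-K_S\cdot N=\tau(G)>0$.
So $K_S$ is not nef. As $\rho(S)\geq2$, Lemma \ref{l-base} gives
$S\simeq\P^1\times\P^1$. Write $N\sim\MO(m,n)$ with $m,n\geq0$. Then
$\tau(G)=2(m+n)$, which proves the last assertion.
\end{proof}

\begin{thm}\label{t-CCC}
If $\rho(X)\geq3$ and all rays are of type $C$, then $X$ is as in
No.\ 3-1 or 3-27.
\end{thm}

\begin{proof}
The nef cone is rational polyhedral and $\tau(A)>0$. So some edge of this
cone is spanned by a divisor $G$ with $\tau(G)>0$. Since $G$ is not ample,
it vanishes on an extremal ray $R$. By Lemma \ref{l-ruling}, the
contraction $f$ of $R$ has base $\P^1\times\P^1$. Hence $\rho(X)=3$ and
$\chi(\MO_X)=1$. Let $F_1,F_2$ be the rulings of $R$.

Choose a curve $\Gamma\subset X$ which $f$ maps onto a member of
$|\MO(0,1)|$. Then $F_2\cdot\Gamma=0$ and $[\Gamma]\notin R$. Writing
$[\Gamma]$ as a sum of extremal classes, we see that the nef divisor $F_2$
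vanishes on a ray $R'\neq R$. By Lemma \ref{l-ruling}, $F_2$ is a ruling
of $R'$. Let $F_3$ be the other one. The three pencils $|F_i|$ define a
morphism
\[
\varphi\colon X\to\P^1\times\P^1\times\P^1.
\]
It is finite, because the class of a contracted curve would lie in both
$R$ and $R'$. Its degree is $d:=F_1\cdot F_2\cdot F_3$. The $F_i$ are
numerically independent, so $A$ is numerically a rational combination of
them.

For $i\neq j$, the divisor $F_i+F_j$ is nef and its cube is zero, so it
vanishes on an extremal ray. By Lemma \ref{l-ruling}, $F_i$ and $F_j$ are
the two rulings of that ray. Thus $F_i\cdot F_j$ is the class of a fibre
of a conic bundle, and $A\cdot F_i\cdot F_j=2$. These three equalities
give
\[
A\equiv\tfrac2d(F_1+F_2+F_3),\qquad A^3=48/d^2.
\]
Applying $\tau$, we get $8/d^2+4=12/d$, that is, $(d-1)(d-2)=0$.

If $d=1$, then $\varphi$ is an isomorphism and $A^3=48$. If $d=2$, then
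$A\equiv\varphi^*\MO(1,1,1)$ and $A^3=12$. By Lemma \ref{l-deg2},
$\varphi$ is then a split double cover with $\mathcal L\simeq\MO(1,1,1)$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{t-main}]
If $X$ has a ray of type $E$, apply Proposition \ref{p-cube} and Theorems
\ref{t-CE1} and \ref{t-CE2}. If it has none, but has a ray of type $D$,
apply Theorem \ref{t-CD}. Otherwise all rays are of type $C$, and Theorem
\ref{t-CC} or Theorem \ref{t-CCC} applies. In each case we have computed
$(-K_X)^3$ and found a contraction of type $C$ onto $\P^2$ or
$\P^1\times\P^1$. By Lemma \ref{l-conic}(3), $\rho(X)$ is $2$ or $3$
respectively, in agreement with the table.
\end{proof}

\end{document}
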